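\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\bq}{\mathbf q}
\newcommand{\sx}{\mathsf x}
\newcommand{\ii}{\mathrm i}
\newcommand{\di}{\mathrm{di}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title[$\bP^1$ and the resolved conifold via Virasoro constraints]
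{The All-Genus Correspondences Between $\bP^1$ and the Resolved Conifold
via Virasoro Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the all-genus correspondences between the
descendant Gromov--Witten potential of $\bP^1$ and those of the
anti-diagonal and the Hodge-twisted diagonal resolved conifold. They
originate in conjectures of Liu--Yang--Zhang--Zhou and were first proved by
Xiong--Yu--Zhou using topological recursion. We show that the two conifold
theories have the same quantum Riemann--Roch operator, and that its product
with one Virasoro symmetry of $\bP^1$ is a linear change of variables. The
argument treats all genera at once, including genus zero and the constant
terms.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Targets of different dimensions can have descendant Gromov--Witten
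potentials that agree after a change of variables. This paper concerns one
such pair: the projective line and the resolved conifold
\[
X=\operatorname{Tot}\bigl(\cO_{\bP^1}(-1)\oplus\cO_{\bP^1}(-1)\bigr).
\]
Let $\bC^*$ fix the base and scale the two summands. We write $X^\di$ when
the weights are $(1,1)$ and $X^\ad$ when they are $(1,-1)$.

The two targets were first connected through integrable systems. The theory
of $\bP^1$ is governed by the extended Toda hierarchy \cite{DZ}. Brini
\cite{Brini} and Brini, Carlet and Rossi \cite{BCR} related $X^\ad$ to the
Ablowitz--Ladik hierarchy. Guided by Legendre-type transformations and
Dubrovin's almost duality \cite{Dub}, Liu, Yang, Zhang and Zhou (LYZZ)
\cite{LYZZ} conjectured explicit identities between the partition functions
of $\bP^1$, $X^\di$ and $X^\ad$, and proved them in genus zero.

Xiong, Yu and Zhou \cite{XYZ} introduced a Hodge twist in the diagonal case
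and proved both identities in all genera. They derive spectral curves from
Landau--Ginzburg mirrors, identify the $R$-matrices, and compare the
topological recursions under $x\mapsto\log x$. They then match ancestor
backgrounds, extract descendants by means of the $S$-calibrations, and
determine the constant terms. The genus-zero case and the identities between
calibrations are taken from \cite{LYZZ}. To our knowledge, theirs is the
only earlier proof.

Here we work directly with the descendant partition functions. Apart from
the standard axioms, we use two published theorems: the Virasoro constraints
for $\bP^1$ \cite{Giv,OP} and the quantum Riemann--Roch theorem \cite{CG}.
The first involves $\bP^1$ alone, and the second is a general formula for
twisted invariants. What links them is an elementary identity between
operators on Laurent polynomials, Proposition~\ref{prop:factor}. No mirror
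theorem, spectral curve, $R$-matrix, $S$-calibration or ancestor potential
enters the argument, and no result of \cite{LYZZ} or \cite{XYZ} is used.

The method has precedents when the target is a point. Alexandrov \cite{Al1}
proposed to connect Hodge integrals with the Witten--Kontsevich
tau-function by Virasoro operators. Liu and Wang \cite{LW} and Alexandrov
\cite{Al2} identified certain Givental operators with elements of the
Heisenberg--Virasoro group, up to linear changes of variables. Liu and Yu
\cite{LY} extended \cite{LW} to all targets, using operators different from
those of the Virasoro constraints. The series $(e^{ax}-1)/a$ that we use
also defines the Hodge--WK correspondence of Yang and Zagier \cite{YZ}, a
rank-one analogue of Theorem~\ref{thm:triangular} below. In our setting it
plays the role of the substitution $x\mapsto\log x$ of \cite{XYZ}.

\medskip
\noindent\textbf{Main results.}
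Let $F^{\bP^1}_{g,d}$, $F^{X^\di,\tw}_{g,d}$ and $F^{X^\ad}_{g,d}$ be the
descendant potentials of genus $g$ and degree $d$, with equivariant parameter
$1$, and put $F_g=\sum_dF_{g,d}$. The superscript $\tw$ means that
$\Lambda_g^\vee(1)^{-2}$ is inserted, where $\Lambda_g^\vee(1)$ is the total
Chern class of the dual Hodge bundle. The variables $s^{1,k}$ and $s^{2,k}$
correspond to the $k$-th descendants of $1$ and of the point class $H$. We
write $s'$ for the collection of all variables other than $s^{1,0}$.

With the convention $0^0=1$, the LYZZ transformations are
\begin{equation}\label{eq:tdi}
\begin{aligned}
t_\di^{1,k}(s)&=\sum_{m\ge0}\frac{m^k}{m!}s^{1,m}-1+\delta_{k1},\\
t_\di^{2,k}(s)&=\sum_{m\ge0}\frac{2k\,m^ks^{1,m}+(m+1)^ks^{2,m}}{m!}-2k,
\end{aligned}
\end{equation}
and
\begin{equation}\label{eq:tad}
\begin{aligned}
t_\ad^{1,k}(s)&=\sum_{m\ge0}\frac{\ii^{m-1}m^k}{m!}s^{1,m}-1+\delta_{k1},\\
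t_\ad^{2,k}(s)&=\sum_{m\ge0}
\frac{(2k+1)\ii^{m-1}m^ks^{1,m}+\ii^m(m+1)^ks^{2,m}}{m!}-(2k+1).
\end{aligned}
\end{equation}
The accompanying quadratic terms are
\begin{equation}\label{eq:A}
\begin{aligned}
A_\di(s)&=\sum_{k,l\ge0}\frac{s^{1,k}s^{2,l}}{(k+l+1)\,k!\,l!}
-\sum_{l\ge0}\frac{s^{2,l}}{(l+2)\,l!},\\
A_\ad(s)&=\sum_{k,l\ge0}\frac{\ii^{k+l+1}s^{1,k}s^{2,l}}{(k+l+1)\,k!\,l!}
+\sum_{l\ge0}\frac{\ii^ls^{2,l}}{(l+2)\,l!}.
\end{aligned}
\end{equation}
We prove \cite[Theorem~1.1]{XYZ} degree by degree, in the rings of formal
series prescribed by \cite{LYZZ}.

\begin{theorem}\label{thm:main}
For all $g,d\ge0$,
\begin{align}
F^{\bP^1}_{g,d}(s)&=F^{X^\di,\tw}_{g,d}\bigl(t_\di(s)\bigr)
+\delta_{g0}\delta_{d0}A_\di(s)
&&\text{in }\bC[[s^{1,0}-1,s']],\label{eq:main-di}\\
F^{\bP^1}_{g,d}(s)&=F^{X^\ad}_{g,d}\bigl(t_\ad(s)\bigr)
+\delta_{g0}\delta_{d0}A_\ad(s)
&&\text{in }\bC[[s^{1,0}-\ii,s']].\label{eq:main-ad}
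\end{align}
Every term lies in the subring $\bC[s^{1,0}][[s']]$. There the identities
can be summed over $d$, and they give
\begin{equation}\label{eq:main}
F^{\bP^1}_g(s)
=F^{X^\di,\tw}_g\bigl(t_\di(s)\bigr)+\delta_{g0}A_\di(s)
=F^{X^\ad}_g\bigl(t_\ad(s)\bigr)+\delta_{g0}A_\ad(s).
\end{equation}
\end{theorem}

\medskip
\noindent\textbf{Outline of the proof.}
Let $\cD$ be the partition function of $\bP^1$. There are three steps.

\smallskip
\noindent\textit{1. One operator for both torus actions.}
By quantum Riemann--Roch, each conifold partition function is obtained from
$\widehat\Delta\cD$ by elementary rescalings. Here $\Delta$ is
multiplication by a Bernoulli series, the same for both actions.

\smallskip
\noindent\textit{2. A factorization.}
The substitution $x\mapsto(e^{ax}-1)/a$ defines a Virasoro group element $V$
with $\widehat V\cD=\cD$. We compute $\Delta V$ in closed form and find that
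it preserves Givental's polarization. Thus
$\widehat\Delta\cD=\widehat{\Delta V}\cD$ is obtained from $\cD$ by a
triangular change of variables.

\smallskip
\noindent\textit{3. The string equation.}
Composing this change of variables with the time-one flow of the string
equation produces $t_\di$ and $A_\di$. Rescaling by powers of $\ii$ produces
$t_\ad$ and $A_\ad$.

\subsection*{Overview of the paper}
Section~\ref{sec:potentials} defines the potentials and justifies the
substitutions. Section~\ref{sec:quant} states the two theorems that we use
and carries out Step~1. Section~\ref{sec:factor} computes $\Delta V$.
Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}, and
Section~\ref{sec:conclusion} comments on the Hodge twist and on other
targets.

\section{Descendant potentials of \texorpdfstring{$\bP^1$}{P1} and the
resolved conifold}\label{sec:potentials}

\subsection{The three theories}
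Put $\phi_1=1$ and $\phi_2=H$. A choice of cohomology class $\Theta$ on each
moduli space $\overline{\mathcal M}_{g,n}(\bP^1,d)$ defines potentials
\begin{equation}\label{eq:potential}
\sum_{n\ge0}\frac1{n!}
\int_{[\overline{\mathcal M}_{g,n}(\bP^1,d)]^{\mathrm{vir}}}
\Theta\,\prod_{j=1}^n\Bigl(\sum_{\alpha,k}s^{\alpha,k}\psi_j^k\,
\mathrm{ev}_j^*\phi_\alpha\Bigr),
\end{equation}
where unstable terms are omitted. The choice $\Theta=1$ gives
$F^{\bP^1}_{g,d}$.

Let $\pi$ be the universal curve and $f$ the universal map. The virtual
bundle $W=R^\bullet\pi_*f^*\cO(-1)$ has rank $1-g-d$. Write
$c(\,\cdot\,;a)=\sum_ja^jc_j(\cdot)$ for the Chern polynomial, and let
$F^\di_{g,d;a}$ and $F^\ad_{g,d;a}$ be the potentials \eqref{eq:potential}
of the classes
\begin{equation}\label{eq:classes}
\Theta^\di=\frac{c(R^\bullet\pi_*\cO;a)^2}{c(W;a)^2},
\qquad
\Theta^\ad=\frac1{c(W;a)\,c(W;-a)}.
\end{equation}

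The conifold invariants are defined by inserting the inverse equivariant
Euler class of $W\oplus W$ \cite{GP}. At equivariant parameter $1$, a copy
of $W$ of weight $\pm1$ has Euler class $(\pm1)^{1-g-d}c(W;\pm1)$. Also
$c(R^\bullet\pi_*\cO;1)=\Lambda_g^\vee(1)^{-1}$. Therefore, with the
conventions of \cite{XYZ},
\begin{equation}\label{eq:specialize}
F^{X^\di,\tw}_{g,d}=F^\di_{g,d;1},
\qquad
F^{X^\ad}_{g,d}=(-1)^{g-1+d}F^\ad_{g,d;1}.
\end{equation}

The dilaton-shifted variables are
\[
q^{\alpha,k}=s^{\alpha,k}-\delta_{\alpha1}\delta_{k1},
\qquad
\bq=\sum_{\alpha,k}q^{\alpha,k}\phi_\alpha z^k.
\]
Square brackets indicate a shifted argument, so that $F[\bq]=F(s)$. We
abbreviate $\partial/\partial s^{\alpha,k}$ to $\partial_{\alpha,k}$.

\subsection{Weights and substitutions}\label{subsec:weights}
Give $s^{\alpha,k}$ weight $k+\alpha-2$ and $a$ weight $1$. The virtual
dimension is $2g-2+2d+n$, so $F^{\bP^1}_{g,d}$, $F^\di_{g,d;a}$ and
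$F^\ad_{g,d;a}$ are homogeneous of weight $2g-2+2d$. This has two
consequences.

First, fix $g$ and a monomial in $s'$. Its coefficient in $F^{\bP^1}_{g,d}$
is a monomial in $s^{1,0}$, and it vanishes for large $d$ because $s^{1,0}$
has weight $-1$. Hence $\sum_dF^{\bP^1}_{g,d}$ is defined in
$\bC[s^{1,0}][[s']]$.

Second, only $s^{1,0}$, $s^{1,1}$ and $s^{2,0}$ have nonpositive weight, so
all three potentials belong to
\[
\cR=\bC[a,\ s^{\alpha,k}:k+\alpha\ge3]\,[[s^{1,0},s^{1,1},s^{2,0}]].
\]
In an element of $\cR$ we may set $a=1$. We may also substitute formal
series for all the $s^{\alpha,k}$, provided that those replacing $s^{1,0}$,
$s^{1,1}$ and $s^{2,0}$ have no constant term. These three components of
$t_\di$ vanish at $(s^{1,0},s')=(1,0)$, and those of $t_\ad$ vanish at
$(\ii,0)$. Thus the right sides of \eqref{eq:main-di} and
\eqref{eq:main-ad} are well defined.

Finally, for $\nu\in\{\di,\ad\}$, we form the partition functions
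\[
\cD=\exp\sum_{g,d}\hbar^{g-1}Q^dF^{\bP^1}_{g,d},
\qquad
\cD^\nu=\exp\sum_{g,d}\hbar^{g-1}Q^dF^\nu_{g,d;a}
\]
in the ring $\cF=\bC[\hbar^{\pm1}][[Q,s,a]]$.

\section{Quantization, Virasoro constraints and quantum Riemann--Roch}
\label{sec:quant}

\subsection{Quantization in positive degree}
We need only a small part of Givental's formalism \cite{Giv,CG}. Grade the
ring $\cH=H^*(\bP^1;\bC)[z,z^{-1}]$ by $\deg z=\deg H=1$, and equip it with
the symplectic form
\[
\Omega(h_1,h_2)=\operatorname*{Res}_{z=0}\int_{\bP^1}h_1(-z)h_2(z)\,dz.
\]
It is the sum of the Lagrangian subspaces $\cH_+=H^*(\bP^1)[z]$ and
$\cH_-=z^{-1}H^*(\bP^1)[z^{-1}]$. With $\phi^1=H$ and $\phi^2=1$, Darboux
coordinates $(q,p)$ are given by
\[
h=\sum_{\alpha,k}q^{\alpha,k}\phi_\alpha z^k
+\sum_{\alpha,k}p_{\alpha,k}\phi^\alpha(-z)^{-k-1}.
\]

For $k\ge1$, let $\fg_k$ be the space of $\Omega$-skew linear operators on
$\cH$ that raise the degree by $k$. They need not commute with $z$. Every
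$Y\in\fg_k$ preserves $\cH_+$, because $\cH_+$ lies in nonnegative degrees
and contains all elements of positive degree. Hence
\[
Y(q,p)=(Mq+Sp,\,-M^{\mathsf T}p)
\]
with $S$ symmetric. By homogeneity, $S$ has finitely many nonzero entries,
and so has each row and column of $M$. Givental's quantization of the
Hamiltonian $\frac12\Omega(Yh,h)$ is the operator
\begin{equation}\label{eq:hat}
\widehat Y=-(Mq)\cdot\partial_q-\frac\hbar2\,\partial_q\cdot S\,\partial_q
\end{equation}
on $\cF$. Let $G=\exp\bigl(\prod_{k\ge1}a^k\fg_k\bigr)$, a group of
operators on $\cH[[a]]$, and put $\widehat{e^Y}=e^{\widehat Y}$.

\begin{lemma}\label{lem:quant}
The map $U\mapsto\widehat U$ is a representation of $G$ on $\cF$. If
$U\in G$ preserves $\cH_-[[a]]$, then $(\widehat UZ)[U\bq]=Z[\bq]$ for every
$Z\in\cF$.
\end{lemma}

\begin{proof}
The commutator $[Y,Y']$ has blocks $[M,M']$ and
$MS'+S'M^{\mathsf T}-M'S-S(M')^{\mathsf T}$. Commuting two operators
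\eqref{eq:hat} gives the operator \eqref{eq:hat} with these same blocks.
Thus $[\widehat Y,\widehat{Y'}]=\widehat{[Y,Y']}$. The first claim follows
from the Baker--Campbell--Hausdorff formula, which converges $a$-adically.

If $U$ preserves $\cH_-[[a]]$, so does $Y=\log U$, and therefore $S=0$. Then
$\widehat Y$ is a linear vector field, and Taylor's formula gives
$(e^{\widehat Y}Z)[\bq]=Z[e^{-M}\bq]=Z[U^{-1}\bq]$.
\end{proof}

\subsection{The Virasoro constraints}
Put $\epsilon=H/z$. Then $\epsilon^2=0$, and the powers $z^l$,
$l\in\mathbb Z$, form a basis of $\cH$ over $\bC[\epsilon]/(\epsilon^2)$.
Define $\epsilon$-linear operators by
\[
\sx\,z^l=(l+1+2\epsilon)z^{l+1},
\qquad
\partial_\sx z^l=z^{l-1}.
\]
They satisfy $[\partial_\sx,\sx]=1$, so $\cH$ is a module over the Weyl
algebra. Following Givental \cite{Giv}, we regard the Virasoro operators as
vector fields on a line:
\begin{equation}\label{eq:ell}
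\ell_k=\sx^{k+1}\partial_\sx,
\qquad
\ell_kz^l=(l+2\epsilon)_{k+1}\,z^{l+k}.
\end{equation}
Here $(y)_{k+1}=y(y+1)\cdots(y+k)$.

The grading operator and the multiplications by $\epsilon$ and $z$ are
$\Omega$-skew. Hence so are $\ell_0=\deg+2\epsilon$ and
$\ell_k=(\ell_0z)^k\ell_0$, which shows that $\ell_k\in\fg_k$ for $k\ge1$.
The $M$-block of $\ell_k$ is read off from \eqref{eq:ell}. Its $S$-block
comes from
\[
\ell_k(-z)^{-l-1}=2\,(l+1)!\,(k-l-1)!\,Hz^{k-l-2},
\qquad 0\le l\le k-2,
\]
since the other basis vectors of $\cH_-$ are mapped into $\cH_-$. Writing
$(l)'_{k+1}$ for the derivative of $(y)_{k+1}$ at $y=l$, we obtain
\begin{align*}
-\widehat\ell_k={}&\sum_{l\ge0}\Bigl(
(l)_{k+1}\,q^{1,l}\partial_{1,l+k}
+(l+1)_{k+1}\,q^{2,l}\partial_{2,l+k}
+2\,(l)'_{k+1}\,q^{1,l}\partial_{2,l+k-1}\Bigr)\\
&+\hbar\sum_{l=0}^{k-2}(l+1)!\,(k-l-1)!\,\partial_{2,l}\partial_{2,k-l-2}.
\end{align*}
This is the operator $L_k$ of \cite{OP} for the target $\bP^1$, whose Euler
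characteristic is $2$. The parameter $\hbar$ is suppressed there, since the
dimension constraint determines the genus.

\begin{theorem}[{Givental \cite{Giv}; Okounkov--Pandharipande
\cite[Theorem~3]{OP}}]\label{thm:vir}
For every $k\ge1$, one has $\widehat\ell_k\cD=0$.
\end{theorem}

\subsection{Quantum Riemann--Roch for the two actions}
Let $E\in K^0(\bP^1)$ have Chern character $r+\kappa H$, and let
$\mathbf c=\exp\sum_{k\ge1}\sigma_k\ch_k$ with $\sigma_k\in\bC a^k$. Denote
by $\cD_{\mathbf c,E}$ the partition function for
$\Theta=\mathbf c(R^\bullet\pi_*f^*E)$, and by $B_{2m}$ the Bernoulli
numbers.

\begin{theorem}[{Coates--Givental \cite[Theorem~1]{CG}}]\label{thm:qrr}
One has $\cD_{\mathbf c,E}[\bq]
=(\widehat\Delta_{\mathbf c,E}\cD)\bigl[\sqrt{\mathbf c(E)}\,\bq\bigr]$,
where
\begin{equation}\label{eq:qrr}
\Delta_{\mathbf c,E}=\exp\sum_{m\ge1}\frac{B_{2m}}{(2m)!}
\bigl(r\sigma_{2m-1}+\kappa\sigma_{2m}H\bigr)z^{2m-1}\in G.
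\end{equation}
\end{theorem}

The general formula of \cite{CG} also contains a $z^{-1}$ term and two
scalar factors. They are trivial here, because $\sigma_0=0$, $\ch_l(E)=0$
for $l\ge2$, and multiplication by $\mathbf c(E)$ is unipotent. Virtual
bundles $E$ are allowed: at each order in $a$ both sides are polynomial in
$(r,\kappa)$, so the case of vector bundles implies the general one.

\begin{proposition}\label{prop:twists}
Let
\begin{equation}\label{eq:Delta}
\Delta=1-H\sum_{m\ge1}\frac{B_{2m}}m\,a^{2m}z^{2m-1}.
\end{equation}
Then $\cD^\di[\bq]=(\widehat\Delta\cD)[(1+aH)\bq]$ and
$\cD^\ad[\bq]=(\widehat\Delta\cD)[\bq]$.
\end{proposition}

\begin{proof}
Recall that $\log c(\,\cdot\,;a)=\sum_{k\ge1}(-1)^{k-1}(k-1)!\,a^k\ch_k$.

For $\Theta^\di$, take $E=2\cO-2\cO(-1)$ and $\mathbf c=c(\,\cdot\,;a)$.
Then $(r,\kappa)=(0,2)$ and $\sqrt{\mathbf c(E)}=1+aH$.

For $\Theta^\ad$, take $E=-\cO(-1)$ and
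$\mathbf c=c(\,\cdot\,;a)\,c(\,\cdot\,;-a)$. Then $(r,\kappa)=(-1,1)$, every
$\sigma_{2m-1}$ vanishes, and $\mathbf c(E)=1$.

In both cases $r\sigma_{2m-1}=0$ and
$\kappa\sigma_{2m}=-2\,(2m-1)!\,a^{2m}$. Since $H^2=0$, formula
\eqref{eq:qrr} reduces to \eqref{eq:Delta}.
\end{proof}

\begin{remark}
The signs can be checked at the first nontrivial order, where
\[
\widehat\Delta=1+\frac{a^2}6\Bigl(\sum_kq^{1,k}\partial_{2,k+1}
-\frac\hbar2\,\partial_{2,0}^2\Bigr)+O(a^4).
\]
For $\bP^1$ one has $\langle\tau_2(H)\rangle_{1,1}=\frac1{24}$,
$\langle H,H\rangle_{0,1}=\langle H\rangle_{0,1}=1$ and
$\langle H\rangle_{1,0}=-\frac1{24}$, the subscripts being $(g,d)$. This
gives $F^{X^\ad}_{1,1}(0)
=-\frac16\bigl(-\frac1{24}-\frac12+\frac1{24}\bigr)=\frac1{12}$, the known
value \cite{GP}.
\end{remark}

\section{The exponential change of coordinate}\label{sec:factor}

In this section we construct a Virasoro symmetry $V$ and compute $\Delta V$.
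Put
\[
\rho(x)=\frac{e^{ax}-1}a.
\]
We use two properties of this series:
\begin{equation}\label{eq:rho}
\rho'=1+a\rho,
\qquad
\log\frac{\rho(x)}x=\frac{ax}2
+\sum_{m\ge1}\frac{B_{2m}}{2m}\,\frac{(ax)^{2m}}{(2m)!}.
\end{equation}

There is a vector field $\xi=\sum_{k\ge1}\gamma_ka^kx^{k+1}\frac d{dx}$ with
$e^\xi(x)=\rho(x)$. Indeed, the coefficient of $a^kx^{k+1}$ in $e^\xi(x)$ is
$\gamma_k$ plus a polynomial in $\gamma_1,\dots,\gamma_{k-1}$, so the
$\gamma_k$ can be chosen successively. As $\xi$ is a derivation, $e^\xi$
acts on functions of $x$ by composition with $\rho$. Define
\[
L=\sum_{k\ge1}\gamma_ka^k\ell_k,
\qquad
V=e^L\in G.
\]

\begin{proposition}\label{prop:factor}
Let $w=(1-2aH)/z$, and let $T_a$ be the $\epsilon$-linear operator on
$\cH[[a]]$ given, for $l\ge0$, by
\begin{equation}\label{eq:T}
T_az^l=\prod_{j=1}^l\frac1{w-ja}=\prod_{j=1}^l\frac z{1-2aH-jaz},
\qquad
T_az^{-l}=\prod_{j=0}^{l-1}(w+ja).
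\end{equation}
Then $\Delta V=(1+aH)\,T_a$, and this operator preserves $\cH_-[[a]]$.
\end{proposition}

\begin{proof}
We find a recursion for $Vz^l$ and then compute its initial value $V1$.

By the chain rule and the first identity in \eqref{eq:rho},
\[
\frac d{dx}\circ e^\xi=e^\xi\circ(1+ax)\frac d{dx}
\qquad\text{on }\bC[x][[a]].
\]
The Weyl algebra acts faithfully on $\bC[x]$, so at each order in $a$ this
is an identity in the Weyl algebra. Hence
$\partial_\sx V=V(\partial_\sx+a\ell_0)$ on $\cH[[a]]$. Applied to $z^l$, it
reads $z^{-1}Vz^l=Vz^{l-1}+a(l+2\epsilon)Vz^l$, that is,
\[
Vz^{l-1}=(w-la)\,Vz^l\qquad(l\in\mathbb Z).
\]
The elements $w-la$ are invertible in $\cH[[a]]$. Therefore
\begin{equation}\label{eq:recursion}
Vz^l=(V1)\cdot T_az^l\qquad(l\in\mathbb Z).
\end{equation}

To find $V1$, define a linear map $\iota\colon\bC[x]\to\cH$ by
$\iota(x^m)=m!\,\epsilon z^m$. From \eqref{eq:ell} and $\epsilon^2=0$ we get
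\[
\ell_k1=2\,\iota(x^k),
\qquad
\ell_k\,\iota(x^m)=m\,\iota(x^{m+k}).
\]
These formulas say that $L1=2\,\iota(\xi\log x)$ and
$L\circ\iota=\iota\circ\xi$. Thus $L^n1=2\,\iota(\xi^n\log x)$ for $n\ge1$.
Summing over $n$ and using the second identity in \eqref{eq:rho}, we find
\[
V1=1+2\,\iota\Bigl(\log\frac{\rho(x)}x\Bigr)
=1+aH+H\sum_{m\ge1}\frac{B_{2m}}m\,a^{2m}z^{2m-1}
=(1+aH)\,\Delta^{-1}.
\]
Since $V$ is $\epsilon$-linear, \eqref{eq:recursion} now gives
$\Delta V=(1+aH)T_a$.

Finally, $\cH_-$ is an ideal of $H^*(\bP^1)[z^{-1}]$, spanned by $\epsilon$
and by the elements $z^{-l}$ and $\epsilon z^{-l}$ with $l\ge1$. We have
$T_a\epsilon=\epsilon$. For $l\ge1$, the product $T_az^{-l}$ in \eqref{eq:T}
contains the factor $w\in\cH_-[a]$. Hence $(1+aH)T_a$ preserves
$\cH_-[[a]]$.
\end{proof}

\section{Proof of the two correspondences}\label{sec:proof}

\subsection{The triangular correspondence}
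Since $T_a1=1$ and $T_a-1$ raises degrees, the substitution
$\bq\mapsto T_a\bq$ fixes $s^{1,0}$, $s^{1,1}$ and $s^{2,0}$. It sends every
other variable to a polynomial in $a$ and finitely many $s^{\alpha,k}$. It
therefore acts on $\cR$, compatibly with setting $a=1$. The same is true of
$\bq\mapsto(1+aH)\bq$, which fixes $s^{1,0}$ and $s^{1,1}$ and sends
$s^{2,0}$ to $s^{2,0}+as^{1,0}$. We write $T=T_1$, regarded as an operator
on $H^*(\bP^1)[[z]]$.

\begin{theorem}\label{thm:triangular}
For all $g,d\ge0$,
\[
F^{\bP^1}_{g,d}[\bq]=F^{X^\di,\tw}_{g,d}[T\bq]
=(-1)^{g-1+d}F^{X^\ad}_{g,d}[(1+H)T\bq].
\]
\end{theorem}

\begin{proof}
Put $U=\Delta V$. Theorem~\ref{thm:vir} gives $\widehat V\cD=\cD$, so
$\widehat\Delta\cD=\widehat U\cD$ by Lemma~\ref{lem:quant}. By
Proposition~\ref{prop:factor} and the second part of that lemma,
\[
(\widehat\Delta\cD)[(1+aH)T_a\bq]=(\widehat U\cD)[U\bq]=\cD[\bq].
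\]
Proposition~\ref{prop:twists} turns this into
\[
\cD[\bq]=\cD^\di[T_a\bq]=\cD^\ad[(1+aH)T_a\bq].
\]
Take logarithms and extract the coefficient of $\hbar^{g-1}Q^d$. The result
is an identity in $\cR$. Set $a=1$ and use \eqref{eq:specialize}.
\end{proof}

\subsection{The string flow}
Let $\bq_u=(e^{u/z}\bq)_+$, where the subscript $+$ discards negative powers
of $z$. Its coordinates are
$q_u^{\alpha,k}=\sum_{j\ge0}q^{\alpha,k+j}u^j/j!$.

\begin{lemma}\label{lem:string}
In $\bC[[s^{1,0}-1,s']]$ one has
$F^{\bP^1}_{g,d}[\bq]=F^{\bP^1}_{g,d}[\bq_1]+\delta_{g0}\delta_{d0}A_\di(s)$.
\end{lemma}

\begin{proof}
The string equation is
$\sum_{\alpha,k}q^{\alpha,k+1}\partial_{\alpha,k}F^{\bP^1}_{g,d}
=-\delta_{g0}\delta_{d0}\,q^{1,0}q^{2,0}$. It gives
$\frac d{du}F^{\bP^1}_{g,d}[\bq_u]
=-\delta_{g0}\delta_{d0}\,q_u^{1,0}q_u^{2,0}$. Integrating in $\bC[[u,s]]$,
we obtain
\[
F^{\bP^1}_{g,d}[\bq]=F^{\bP^1}_{g,d}[\bq_u]
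+\delta_{g0}\delta_{d0}\sum_{k,l\ge0}
\frac{u^{k+l+1}q^{1,k}q^{2,l}}{(k+l+1)\,k!\,l!}.
\]
Put $y=s^{1,0}-u$. The coordinates of $\bq_u+z$ are linear forms in $(y,s')$
with coefficients in $\bC[u]$, so the right side lies in $\bC[u][[y,s']]$.
So does the left side, by Subsection~\ref{subsec:weights}. We may therefore
set $u=1$. Since $q^{1,1}=s^{1,1}-1$, the last sum becomes $A_\di(s)$.
\end{proof}

\begin{lemma}\label{lem:LYZZ}
One has $T\bq_1=\sum_{\alpha,k}t_\di^{\alpha,k}(s)\,\phi_\alpha z^k-z$.
\end{lemma}

\begin{proof}
We compute in $H^*(\bP^1)((z))$ with $a=1$, so that $w^{-k}=(1+2kH)z^k$. Fix
$m\ge0$ and put $b_l=m(m-1)\cdots(m-l+1)\,Tz^l$. By \eqref{eq:T} we have
$(w-l-1)b_{l+1}=(m-l)b_l$, and hence
\[
(w-m)\,b_l=(w-l)\,b_l-(w-l-1)\,b_{l+1}.
\]
As $b_0=1$ and $b_{m+1}=0$, summation gives $\sum_{l=0}^mb_l=w/(w-m)$. Thus
\[
T(e^{1/z}z^m)_+=\sum_{l=0}^m\frac{Tz^l}{(m-l)!}
=\frac1{m!}\,\frac w{w-m}
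=\sum_{k\ge0}\frac{m^k}{m!}\,(1+2kH)\,z^k.
\]
Next, $(e^{1/z}Hz^m)_+=\epsilon\bigl((e^{1/z}z^{m+1})_+-1/(m+1)!\bigr)$.
Since $T$ is $\epsilon$-linear and $T1=1$, the preceding formula yields
\[
T(e^{1/z}Hz^m)_+=\sum_{k\ge0}\frac{(m+1)^k}{m!}\,Hz^k.
\]
These are the coefficients of $s^{1,m}$ and $s^{2,m}$ in \eqref{eq:tdi}. The
term $-z$ of $\bq$ contributes $-\sum_k(1+2kH)z^k$, which accounts for the
constants $-1$ and $-2k$.
\end{proof}

\subsection{The full correspondences}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The coordinates of $\bq_1+z$ have no constant term in
$\bC[[s^{1,0}-1,s']]$, so we may substitute $\bq_1$ for $\bq$ in
Theorem~\ref{thm:triangular}. With Lemma~\ref{lem:string} this gives
\begin{equation}\label{eq:both}
\begin{aligned}
F^{\bP^1}_{g,d}(s)-\delta_{g0}\delta_{d0}A_\di(s)
&=F^{X^\di,\tw}_{g,d}[T\bq_1]\\
&=(-1)^{g-1+d}F^{X^\ad}_{g,d}[(1+H)T\bq_1].
\end{aligned}
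\end{equation}
By Lemma~\ref{lem:LYZZ}, the first equality is \eqref{eq:main-di}.

For the anti-diagonal case, put
$\tilde s^{\alpha,k}=\ii^{\,k+\alpha-2}s^{\alpha,k}$. Then
$\tilde s^{1,0}-1=-\ii(s^{1,0}-\ii)$, and homogeneity gives
$F^{\bP^1}_{g,d}(\tilde s)=(-1)^{g-1+d}F^{\bP^1}_{g,d}(s)$. From
\eqref{eq:tdi}--\eqref{eq:A} we read off $A_\di(\tilde s)=-A_\ad(s)$ and
\[
t_\ad^{1,k}(s)=t_\di^{1,k}(\tilde s),
\qquad
t_\ad^{2,k}(s)=t_\di^{2,k}(\tilde s)+t_\di^{1,k}(\tilde s)-\delta_{k1}.
\]
By Lemma~\ref{lem:LYZZ}, these two formulas say that $(1+H)T\bq_1$,
evaluated at $\tilde s$, is the dilaton shift of $t_\ad(s)$. So
\eqref{eq:both}, evaluated at $\tilde s$, becomes
\[
(-1)^{g-1+d}F^{\bP^1}_{g,d}(s)+\delta_{g0}\delta_{d0}A_\ad(s)
=(-1)^{g-1+d}F^{X^\ad}_{g,d}\bigl(t_\ad(s)\bigr).
\]
The sign is $-1$ when $g=d=0$, so this is \eqref{eq:main-ad}.

By Subsection~\ref{subsec:weights}, the series $F^{\bP^1}_{g,d}$ lie in
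$\bC[s^{1,0}][[s']]$ and are summable over $d$. The identities just proved
transfer both properties to the conifold terms, and \eqref{eq:main} follows.
\end{proof}

\begin{remark}
In \cite{XYZ} the two sides are compared through their derivatives at
primary points $s_v^{\alpha,k}=v^\alpha\delta_{k0}$ with
$(v^1)^2\ne4e^{v^2}$. Theorem~\ref{thm:main} contains this comparison. By
homogeneity and the divisor equation, every derivative of $F_g^{\bP^1}$,
including the one of order zero, restricts on $s=s_v$ to a polynomial in
$v^1$, $v^2$ and $e^{v^2}$. By \eqref{eq:main}, the corresponding derivative
of either conifold expression is the power series of the same entire
function. The equality therefore holds at every $v\in\bC^2$, and analytic
continuation of the conifold side involves no choice of branch.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

Both correspondences come from the identity $\Delta V=(1+aH)T_a$, in which
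the Bernoulli numbers of quantum Riemann--Roch cancel those of
$\log\bigl((e^x-1)/x\bigr)$. The quadratic terms $A_\di$ and $A_\ad$ are due
to the string equation alone.

The proof also accounts for the Hodge twist of \cite{XYZ}. The series $V1$
equals $1$ modulo $H$, so it cannot cancel the terms $r\sigma_{2m-1}$ in
\eqref{eq:qrr}. For the anti-diagonal action these terms vanish because the
two weights are opposite. For the diagonal action, the insertion of
$\Lambda_g^\vee(1)^{-2}$ removes them by making the rank $r$ zero.

The Virasoro constraints of \cite{OP} hold for target curves of every genus,
with the Euler characteristic in place of the coefficient $2$ in
\eqref{eq:ell}. This suggests applying the same factorization to other local
Calabi--Yau curves, which we do not pursue here.

\begin{thebibliography}{99}

\bibitem{Al1}
A.~Alexandrov, \emph{From Hurwitz numbers to Kontsevich--Witten
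tau-function: a connection by Virasoro operators}, arXiv:1111.5349.

\bibitem{Al2}
A.~Alexandrov, \emph{KP integrability of triple Hodge integrals. I. From
Givental group to hierarchy symmetries}, arXiv:2009.01615.

\bibitem{Brini}
A.~Brini, \emph{The local Gromov--Witten theory of $\mathbb{CP}^1$ and
integrable hierarchies}, Comm. Math. Phys. \textbf{313} (2012), 571--605.

\bibitem{BCR}
A.~Brini, G.~Carlet and P.~Rossi, \emph{Integrable hierarchies and the
mirror model of local $\mathbb{CP}^1$}, Physica D \textbf{241} (2012),
2156--2167.

\bibitem{CG}
T.~Coates and A.~Givental, \emph{Quantum Riemann--Roch, Lefschetz and
Serre}, Ann. of Math. (2) \textbf{165} (2007), 15--53; arXiv:math/0110142.

\bibitem{Dub}
B.~Dubrovin, \emph{On almost duality for Frobenius manifolds},
arXiv:math/0307374.

\bibitem{DZ}
B.~Dubrovin and Y.~Zhang, \emph{Virasoro symmetries of the extended Toda
hierarchy}, Comm. Math. Phys. \textbf{250} (2004), 161--193.

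\bibitem{Giv}
A.~Givental, \emph{Gromov--Witten invariants and quantization of quadratic
Hamiltonians}, Mosc. Math. J. \textbf{1} (2001), 551--568.

\bibitem{GP}
T.~Graber and R.~Pandharipande, \emph{Localization of virtual classes},
Invent. Math. \textbf{135} (1999), 487--518.

\bibitem{LYZZ}
S.-Q.~Liu, D.~Yang, Y.~Zhang and C.~Zhou, \emph{On equivariant
Gromov--Witten invariants of resolved conifold with diagonal and
anti-diagonal actions}, arXiv:2203.16812.

\bibitem{LW}
X.~Liu and G.~Wang, \emph{Connecting the Kontsevich--Witten and Hodge
tau-functions by the $\widehat{GL(\infty)}$ operators}, arXiv:1503.05268.

\bibitem{LY}
X.~Liu and H.~Yu, \emph{Connecting Hodge integrals to Gromov--Witten
invariants by Virasoro operators}, arXiv:1712.02331.

\bibitem{OP}
A.~Okounkov and R.~Pandharipande, \emph{Virasoro constraints for target
curves}, Invent. Math. \textbf{163} (2006), 47--108; arXiv:math/0308097.

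\bibitem{XYZ}
D.~Xiong, J.~Yu and J.~Zhou, \emph{All-genus equivalence between $\bP^1$ and
resolved conifold with diagonal and anti-diagonal actions via topological
recursion}, arXiv:2611.35709.

\bibitem{YZ}
D.~Yang and D.~Zagier, \emph{Mapping partition functions}, arXiv:2308.03568.

\end{thebibliography}

\end{document}
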